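\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\newcommand{\stm}[2]{\par\medskip\noindent{\bf #1} {\em #2}\par\medskip}
\title{Analytic continuation of eigenvalues of anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

This paper is about the eigenvalue problem
\begin{equation}\label{EP}
-y''+(P+aQ)y=\lambda y,\qquad y(\pm\infty)=0.
\end{equation}
Here $P$ and $Q$ are real monic polynomials in $z$, the degree
$d=2m\geq4$ of $P$ is even, and $1\leq k=\deg Q<d$. For real $a$ the
eigenvalues $\lambda_0(a)<\lambda_1(a)<\dots$ are real analytic functions.
We ask which of them can be obtained from one another by analytic
continuation in the complex $a$-plane. Equivalently, we ask for the
irreducible components of the {\em spectral locus} $Z$, the analytic curve
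of all $(a,\lambda)\in\C^2$ for which (\ref{EP}) has a non-zero solution.

The question goes back to Bender and Wu \cite{BW}. For $P=z^4$, $Q=z^2$
they predicted that all eigenvalues of the same parity are branches of one
function. Bender \cite{B} extended their heuristic analysis to $P=z^{2m}$,
and the rigorous study of the continuation began with Simon \cite{S1}.
As far as we know, proofs of irreducibility for polynomial potentials are
available only for families of the following kinds.
\begin{itemize}
\item
The even quartic, the cubic, and some quasi-exactly solvable families of
low degree (Eremenko and Gabrielov \cite{EG,EG2}).
\item
All polynomials of a given degree, with every coefficient as a parameter
(Alexandersson and Gabrielov \cite{AG}).
\item
All even polynomials of a given degree (Alexandersson \cite{A}).
\end{itemize}
In particular, the original prediction is a theorem \cite{EG}.

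\stm{Theorem A}{For $P=z^4$ and $Q=z^2$, the eigenvalues with even indices
are branches of one analytic function, and those with odd indices are
branches of another.}

Each of these families can be described by explicit conditions on the
Stokes data. No such description is known for $z^{2m}+az^2$ with $m\geq3$,
and the question has remained open for these oscillators. We answer it, and
then do the same for every problem (\ref{EP}).

\stm{Theorem 1}{Let $m\geq2$. Two eigenvalues of $-d^2/dz^2+z^{2m}+az^2$
are analytic continuations of each other in $a$ if and only if their indices
have the same parity. The same holds for $-d^2/dz^2+z^2+gz^{2m}$ and
continuation in $g$.}

\stm{Theorem 2}{The spectral locus of $(\ref{EP})$ is irreducible, except
in the following two cases, in each of which it has exactly two components.
\newline
(a) $P$ and $Q$ are even with respect to the same point. One component
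contains the $\lambda_n$ with even $n$, the other those with odd $n$.
\newline
(b) $k$ is odd and $P=Q^2-Q'+c_1Q+c_0$ with constants $c_0,c_1$. One
component is the graph of $\lambda_0(a)=c_0-(a+c_1)^2/4$, the other
contains all $\lambda_n$ with $n\geq1$.}

Compared with \cite{AG,A}, we need only one parameter, and it may run along
any real line in the space of potentials. Those papers, however, also treat
other boundary conditions and describe the monodromy combinatorially, which
we do not.

We use WKB asymptotics, with a labeling of faces as in the approach of
Eremenko and Merenkov \cite{EM}, which
\cite{EG} applied to spectral loci. There the equation is replaced by the ratio of
two solutions, a Nevanlinna function, and this function is described by a
plane tree whose faces are labeled by asymptotic values. In \cite{EM,EG} the
labels can be prescribed freely. In our families they cannot. We find
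instead places at infinity where the eigenvalue condition involves a tree
with only five or six faces, and where the labels of these faces still move
enough.

\section{Nevanlinna functions and labeled trees}

Let $q$ be a monic polynomial of degree $d$, and let $u$ be a large complex
parameter with argument $\theta\in\R$. The equation
\begin{equation}\label{DE}
y''=u^2q(x)y
\end{equation}
has $d+2$ Stokes sectors $S_j$, given by
$|\arg x-(\pi j-\theta)/(m+1)|<\pi/(d+2)$. In each of them there is a
decaying solution $y_j$. It is unique up to a factor and can be chosen
holomorphic in the parameters \cite{Sib}. The ratio of two independent
solutions has an asymptotic value $w_j$ in $S_j$. Write $[i,j]$ for the
Wronskian of $y_i$ and $y_j$. Then $w_i=w_j$ if and only if $[i,j]=0$, and
cross-ratios of the $w_j$ equal the corresponding ratios of Wronskians. We put
$S_+=S_0$ and $S_-=S_{m+1}$. Our boundary condition will always be
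$w_+=w_-$.

Equip the plane with the metric $|q|^{1/2}|dx|$. An arc with no zeros of $q$
in its interior is {\em straight} if $\arg(\sqrt q\,dx)$ is constant on it.
Any two points are joined by a unique shortest path. It consists of straight
arcs, and every straight arc is a shortest path \cite[Ch.~V]{St}. By
uniqueness, shortest paths depend continuously on $q$ and on the endpoints.

The function $\Re\big(e^{i\theta}\int\sqrt q\,dx\big)$ is the {\em height}.
An arc is {\em level} if the height is constant on it. A piecewise smooth
path is {\em ascending} if it avoids the zeros of $q$, except possibly at
its end, and a branch of the height has derivative bounded below by a
positive constant with respect to length.

The equation $v'+v^2=u^2q$ has two formal solutions in powers of $1/u$,
$$v=\pm p-p'/(2p),\qquad p=u\sqrt q+O(1/u).$$
We need the Liouville--Green theorem in the following form
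\cite[Chs.~6, 10]{O}.

\stm{Theorem B}{Suppose that for $(\theta_0,q_0)$ an ascending path comes
from infinity in $S_j$ to a point $x_1$ with $q_0(x_1)\neq0$. Then
$y_j'/y_j$ has the asymptotic expansion $p-p'/(2p)$ as $|u|\to\infty$,
uniformly for $(x,\theta,q)$ near $(x_1,\theta_0,q_0)$. The branch of
$\sqrt q$ is the one for which the height increases along the path.}

By a {\em tree} we mean a connected set $\Gamma$ consisting of some zeros of
$q_0$ and of level arcs between them, the {\em edges}. The remaining level
arcs that leave these zeros are the {\em ends}. Edges and ends divide a
small neighborhood of $\Gamma$ into {\em faces}. We choose the neighborhood
so that each face is a flat rectangle, one level side of which is formed by
edges and ends.

A face is {\em labeled} by $S_j$, or by $w_j$, if an ascending path from
infinity in $S_j$ reaches $\Gamma$ through this face. Every face can be
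labeled: take a non-level straight ray which leaves $\Gamma$ through the
face and misses the zeros. Since the face is convex, the last part of the
path can be redirected to any point of the face close to $\Gamma$. It can
also be continued across an edge or an end into an adjacent face.

These trees resemble the trees obtained in \cite{EM} from Speiser graphs. They
obey the same rules: adjacent faces have different labels, and equal labels
on opposite faces determine a number of zeros. The relation (\ref{X}) between
cross-ratios and periods is known, see \cite{Ma,GMN}.

\stm{Proposition 1}{Let $\Gamma$ be a labeled tree for $(\theta_0,q_0)$. Let
$(\theta,q)$ be close to $(\theta_0,q_0)$, and let $|u|$ be large.
\newline
(i) The labels $w_i,w_j$ of adjacent faces are different.
\newline
(ii) Let $\Gamma$ be one double zero, or one edge joining two simple zeros.
Number its faces, and their labels, $1,2,3,4$ anticlockwise. Then
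\begin{equation}\label{X}
\frac{[1,2][3,4]}{[2,3][4,1]}=e^{2\pi i\nu},\qquad
\nu\sim\frac1{2\pi i}\oint p\,dx-\frac12,
\end{equation}
with $\nu$ holomorphic in $(u,q)$. The contour surrounds $\Gamma$, and the
branch of $\sqrt q$ is that of the faces $1$ and $3$.
\newline
(iii) In the situation of (ii), $w_1=w_3$ if and only if $\nu$ is a
non-negative integer, and $w_2=w_4$ if and only if $\nu$ is a negative
integer.}

{\em Proof.} At a point of an arc separating two faces, Theorem B applies to
both solutions, with opposite branches of $\sqrt q$. At this point
\begin{equation}\label{adj}
[i,j]\sim\pm2p\,y_iy_j,
\end{equation}
which gives (i).

For (ii), use (\ref{adj}) at the four points where the contour crosses the
ends. Let $\Delta_j$ be the increment of $\log p$ along the part of the
contour in the face $j$. The four factors $\pm2p$ contribute
$\exp(-\Delta_2-\Delta_4)$ to the cross-ratio. Each $y_j$ occurs once in the
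numerator and once in the denominator. Integrating $y_j'/y_j$ across the
face $j$, we find that these factors contribute
$$\exp\Big(\oint p\,dx+\tfrac12(\Delta_2+\Delta_4-\Delta_1-\Delta_3)\Big).$$
As $\sum\Delta_j=2\pi i$, we obtain (\ref{X}).

The Pl\"ucker identity now reads
\begin{equation}\label{Pl}
[1,3][2,4]=[2,3][4,1]\,(e^{2\pi i\nu}-1).
\end{equation}
If $[1,3]=0$, then Theorem B describes $y_1'/y_1=y_3'/y_3$ on the whole
contour. By the argument principle $y_1$ has $\nu$ zeros inside, so
$\nu\geq0$. If $[2,4]=0$, then in the same way $y_2$ has $-\nu-1$ zeros
inside. This proves (iii).
\medskip

One elementary fact will be used repeatedly.
\medskip

\noindent
$(*)$ Let $h(u)=u(c+o(1))$, $c\neq0$, be holomorphic in the far part of a
sector of small opening. Then $h'\to c$ in every smaller sector, so $h$ is
univalent in its far part. The equation $h(u)=j$ has exactly one solution
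there for every large $j$ such that $j/c$ lies in a still smaller sector.

\section{The spectral locus}

The locus $Z$ is the zero set of the entire function $[+,-]$ of
$(a,\lambda)$. For real $a$ its zeros in $\lambda$ are simple, so the graph
of each $\lambda_n$ lies in exactly one component. Two eigenvalues are
continuations of each other precisely when they lie in the same component.

Put $\rho=d/(d-k)$. Multiplying (\ref{EP}) by $\overline y$ and integrating,
we get on $Z$, for every $M\geq0$,
\begin{equation}\label{NR}
\Re\lambda\geq\lambda_0(\Re a),\qquad
\Re\lambda-M|\Im\lambda|\geq-C_M(1+|a|)^\rho.
\end{equation}

\stm{Proposition 2}{Every component of $Z$ contains some $\lambda_n$. A
component which contains only finitely many of them is an algebraic curve.}

{\em Proof.} Let $|a|<r$. By (\ref{NR}), $\arg\lambda\to0$ as
$\lambda\to\infty$ on $Z$. The substitution $z=\lambda^{1/d}x$ gives
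(\ref{DE}) with $u=\lambda^{(m+1)/d}$ and $q\to x^d-1$. The edge $[-1,1]$ is
a tree whose end faces are labeled by $S_\pm$. By Proposition 1, the
eigenvalue condition is that a function $\nu=u(c+o(1))$ be an integer. By
$(*)$, the part of $Z$ over the disc consists of disjoint graphs of bounded
holomorphic functions and a bounded analytic curve. The latter is a finite
ramified covering of the disc. Hence every component has points with
real $a$.

A component with finitely many $\lambda_n$ is therefore bounded and finitely
sheeted over every disc, and the symmetric functions of its branches are
entire. By (\ref{NR}) and the Borel--Carath\'eodory inequality, the sum of the
branches is $O(|a|^\rho)$. Applying (\ref{NR}) again, we get the same bound
for each branch. So all symmetric functions are polynomials.
\medskip

For large $a$ we use the substitution
$$a=-s^{d-k},\qquad \lambda=s^dE,\qquad z=sx,\qquad u=s^{m+1}.$$
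It gives (\ref{DE}) with $q=V_s-E$, where
$$V_s(x)=s^{-d}P(sx)-s^{-k}Q(sx)=V(x)+O(1/s),\qquad V(x)=x^d-x^k.$$
Let $E_0<0$ be the minimum of $V$ on the real line. It is attained at a point
$x_0>0$, and also at $-x_0$ if $k$ is even. Put
$\omega=(V''(x_0)/2)^{1/2}>0$. By the minimax principle,
\begin{equation}\label{low}
s^{-d}\lambda_n(-s^{d-k})\to E_0,\qquad s\to+\infty.
\end{equation}

\stm{Proposition 3}{Let $k$ be odd, and let $\lambda_n$ lie on an algebraic
component. Then $n=0$ and $P=Q^2-Q'+c_1Q+c_0$.}

{\em Proof.} Expand $\lambda_n$ in a Puiseux series as $a\to-\infty$. Its
continuation to positive $a$ is an eigenvalue, hence real. So only integer
powers occur. By (\ref{low}) the leading term is $E_0(-a)^\rho$, and
$\rho\geq2$ is an integer.

As $k$ is odd, $\lambda_0(a)\sim E_0|a|^\rho$ in both real directions. On the
ray $\arg(-a)=2\pi/\rho$ our series is asymptotic to $E_0|a|^\rho$. For
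$\rho\geq3$ this contradicts the first inequality in (\ref{NR}). Thus $d=2k$
and $k\geq3$.

Write $P=Q^2+R$ and $a=-2Q(t)$, $t\to+\infty$. Then
$\mu=\lambda_n+Q(t)^2$ is the $n$-th eigenvalue for the potential
$(Q-Q(t))^2+R$, and it is a Laurent series in $1/Q(t)$. If $\deg R\geq k$,
the minimax principle gives $\mu\sim R(t)$, and so $\deg R=k$. After a shift
of $a$ we may therefore assume that $\deg R<k$.

In the variable $x=z/t$ the operator is $t^{-2}(-d^2/dx^2+u^2h+ug)$ with
$u=t^{k+1}$. The polynomials $h$ and $g$ converge as $t\to\infty$, and
$h\geq0$ has a single real zero, which is non-degenerate. For such operators
each eigenvalue has an asymptotic expansion, given by perturbation theory
about the harmonic oscillator \cite{S2}. Put $\sigma=2n+1$. The first two
orders give
$$\mu=R+\sigma Q'+c(t)+o(t^{-2}),$$
$$c(t)=\frac{\sigma R''}{4Q'}-\frac{R'^2+3\sigma R'Q''}{4Q'^2}
+\frac{(\sigma^2+1)Q'''}{8Q'}-\frac{(3\sigma^2+1)Q''^2}{8Q'^2}=O(t^{-2}),$$
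where all polynomials are evaluated at $t$. So $\mu=O(t^{k-1})$, and being a
Laurent series in $1/Q(t)$, it equals $c_0+O(t^{-k})$. Hence
$R=c_0-\sigma Q'$ and $c(t)=o(t^{-2})$. But for this $R$,
$$c(t)=-\frac{n(n+1)}2\Big(\frac{Q''}{Q'}\Big)'\sim
\frac{n(n+1)(k-1)}{2t^2}.$$
Therefore $n=0$, and the proposition follows.

\section{A tree with six faces}

In this section $k$ is even and $q_0=V-E_0$. On the real line $q_0$ has double
zeros at $\pm x_0$ and is positive elsewhere. Put
$I=\int_{-x_0}^{x_0}\sqrt{q_0}\,dx>0$.

Fix $\theta_0\in[0,\pi/2]$. Each of the points $\pm x_0$ is a tree with four
faces. Their bisectors have directions $(\pi j-\theta_0)/2$, $j=0,1,2,3$, and
we call the faces right, upper, left and lower. We label them as follows.

The right face of $x_0$ gets the label $S_+$, and the left face of $-x_0$ gets
$S_-$. For $\theta_0<\pi/2$ the real rays serve as ascending paths. For
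$\theta_0=\pi/2$ we turn these straight rays slightly clockwise.

Choose a label $S_U$ for the upper face of $-x_0$. It also labels the left
face of $x_0$. Indeed, for $\theta_0<\pi/2$ the ascending path can be
continued into the right face of $-x_0$ and then along $(-x_0,x_0)$. For
$\theta_0=\pi/2$ the segment $[-x_0,x_0]$ is level. It is then a tree with
six faces, and both faces in question are parts of the face above it. In the
same way, one sector $S_L$ labels the lower face of $x_0$ and the right face
of $-x_0$. The two remaining faces are labeled arbitrarily.

Let $\theta$ be close to $\theta_0$ and $E$ close to $E_0$. By
Proposition 1(i), the function
$$\chi(u,E)=\frac{[+,U][-,L]}{[+,L][-,U]}$$
is holomorphic, and $[U,L]\neq0$. By the Pl\"ucker identity, $\chi-1$ differs
from $[+,-]$ by a non-vanishing factor. So $Z$ is given by $\chi=1$.

Let $\nu_\pm$ be the functions (\ref{X}) for the trees $\pm x_0$, with the
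face labeled by $S_\pm$ numbered first. Computing a residue, we get
$\partial\nu_\pm/\partial E\sim u/(2\omega)$ as $u\to\infty$, $E\to E_0$. Let
$E_n^\pm(u)$ be the solution of $\nu_\pm=n$. By Proposition 1(iii) and
(\ref{Pl}), the zeros of $\chi$, listed with multiplicity, are the points
$E_n^\pm(u)$ with $n\geq0$.

For fixed $n$, (\ref{X}) shows that $E_n^\pm$ has an asymptotic expansion
$\hat E_n^\pm$ in powers of $1/s$. The expansion is real, begins with $E_0$,
and does not depend on $\theta_0$. Moreover,
$E_n^\pm-E_0^\pm=2n\omega/u+o(1/u)$.

The next statement is a rough form of the double-well quantization condition
of Zinn-Justin \cite{ZJ}; compare \cite{DDP,DP}.

\stm{Proposition 4}{As $u\to\infty$ and $E\to E_0$, uniformly for $\theta$
near $\theta_0$,
\begin{equation}\label{chi}
\log|\chi|\leq2I\,\Re u+o(|u|).
\end{equation}
Equality holds if the distance from $E$ to the zeros of $\chi$ is at least
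$|u|^{-C}$, where $C$ is any fixed number.}

{\em Proof.} Put $\ell_\pm(y)=\log(|y(\pm x_0)|+|y'(\pm x_0)|)$. For any two
solutions,
\begin{equation}\label{W}
\log|[i,j]|\leq\ell_\pm(y_i)+\ell_\pm(y_j).
\end{equation}
By Gronwall's inequality, $\log(|y|+|y'|)$ varies by $O(r|u|+\log|u|)$ in a
disc of radius $r$ about $\pm x_0$. Apply (\ref{adj}) at distance $r$ from
$\pm x_0$, and then let $r\to0$. We find that (\ref{W}) is an equality up to
$o(|u|)$ for adjacent faces of $\pm x_0$. In the same way, integration of the
expansion in Theorem B gives
$$\ell_+(y_U)-\ell_-(y_U)=I\,\Re u+o(|u|),\qquad
\ell_-(y_L)-\ell_+(y_L)=I\,\Re u+o(|u|).$$
The ascending paths used here can be taken with slopes bounded below
independently of $r$, so one neighborhood of $\theta_0$ serves for all $r$.
These relations prove (\ref{chi}).

Suppose that both $\nu_\pm$ are at distance at least a fixed power of $1/|u|$
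from $\Z$. Then (\ref{Pl}), together with (\ref{W}) for $[2,4]$, shows that
(\ref{W}) is an equality up to $o(|u|)$ for $[+,U]$ at $x_0$ and for $[-,L]$
at $-x_0$. So equality holds in (\ref{chi}).

In general, take $C\geq2$. At most two points with an integer $\nu_+$ or
$\nu_-$ lie within $2|u|^{-C}$ of $E$. So there is a circle about $E$, of
radius less than $|u|^{-C}$, which keeps the distance $|u|^{-C}/10$ from all
such points. Equality holds on this circle, and $\chi$ has no zeros inside.
The minimum principle completes the proof.

\stm{Proposition 5}{For even $k$, the locus $Z$ has at most two components.
If it has two, then $\hat E_n^+=\hat E_n^-$ for all $n\geq0$.}

{\em Proof.} Replacing $z$ by $-z$ if necessary, we assume that
$\hat E_0^--\hat E_0^+$ is zero or has a positive leading coefficient. Let
$e(s)$ be the partial sum of $\hat E_0^+$ up to and including the order
$1/u$. We use the coordinate $t=u(E-e(s))$.

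In this coordinate $E_n^+$ tends to $2n\omega$, and $E_n^-$ tends to
$2n\omega+\tau$, where $0\leq\tau\leq\infty$. If $\tau=\infty$, then for
bounded $t$ we have $\nu_-\sim-cu^\gamma$ with $c>0$ and $0<\gamma<1$, so
$\nu_-$ is far from the non-negative integers. In all cases the zeros of
$\chi$ converge to a discrete set $T$ in the $t$-plane, whose points have
multiplicity $1$ or $2$.

Fix a small $\eta>0$. By Proposition 4 and compactness, $\chi\to\infty$ on
compact subsets of $\C\setminus T$, uniformly for $0\leq\theta\leq\pi/2-\eta$.
For $\theta=\pi/2+\eta$ we have $\chi\to0$ on all compact sets.

Let $Z'$ be a component, containing $\lambda_n$. For $\theta=0$, Rouch\'e's
theorem gives an eigenvalue near each point of $T$. All eigenvalues exceed
$\min V_s$, which corresponds to $t=-\omega+o(1)$. So $\lambda_n$ stays in a
disc $|t|<M$ as $s\to+\infty$, and we choose $M$ so that the boundary circle
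misses $T$.

Now let $\theta$ increase from $0$ to $\pi/2+\eta$, with $|u|$ large and
fixed. At the end the disc contains no eigenvalues. Hence $Z'$ meets the
circle $|t|=M$, and this can happen only for $\theta>\pi/2-\eta$. It remains
to count the components through such points.

From now on $\theta_0=\pi/2$. By a {\em section} we mean a holomorphic
function $E(u)\to E_0$, defined in the far part of a sector about
$\theta=\pi/2$, which stays at distance at least $|u|^{-C}$ from the zeros of
$\chi$. For example, every constant $t\notin T$ is a section. On a section
$\Re(\log\chi-2Iu)=o(|u|)$, and therefore $\log\chi=2Iu+o(|u|)$ in a smaller
sector. By $(*)$, the far points of $Z$ on the section form a sequence $p_j$
defined by $\log\chi=2\pi ij$. They are smooth points of $Z$.

These estimates are uniform on compact families of sections with a common
$C$, so for large $j$ the point $p_j$ moves continuously with the section. It
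follows that every component contains infinitely many of the points $p_j$ of
one fixed constant section. Suppose that a closed family of sections winds
once around $\mu$ zeros of $\chi$. Then $\log\chi$ increases by $2\pi i\mu$,
so $p_j$ and $p_{j-\mu}$ lie in the same component for all large $j$.

A loop about $t=0$ has $\mu\leq2$. This proves the first statement. If
$\tau>0$, this loop has $\mu=1$, and $Z$ is irreducible.

Finally, let $\tau=0$ and $\hat E_n^--\hat E_n^+=cs^{-l}+\dots$ for some $n$,
where $c\neq0$ and $l>m+1$. Let $e_n(s)$ be the partial sum of $\hat E_n^+$
through the order $s^{-l}$. Fix $\zeta$ with $\zeta/c<0$ and
$|\zeta|<\min(|c|,\omega)$, and consider
$$E=e_n(s)+\zeta s^{-\kappa},\qquad m+1\leq\kappa\leq l.$$
These are sections. Indeed, whenever $s^{l-\kappa}$ is bounded its argument
tends to zero, so $|\zeta s^{l-\kappa}-c|$ is bounded below. For
$\kappa=m+1$ the section is $t=2n\omega+\zeta+o(1)$, and it can be deformed to
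a constant one. For $\kappa=l$, let $\zeta$ go once around the origin. This
loop surrounds $E_n^+$ and no other zero. So $\mu=1$, and $Z$ is irreducible.

\stm{Proposition 6}{If $\hat E_n^+=\hat E_n^-$ for all $n\geq0$, then $P$ and
$Q$ are even with respect to the same point.}

{\em Proof.} Translate $z$ so that $P$ has no term $z^{d-1}$. This does not
change the series $\hat E_n^\pm$. Suppose that $V_s$ is not even. Then its odd
part is $s^{-l}W+O(s^{-l-1})$, where
$$W=\alpha x^{d-l}-\beta x^{k-l}\neq0,$$
and $\alpha=0$ if $l=1$. The expansion of $\nu_-$ is obtained from that of
$\nu_+$ by replacing $V_s(x)$ with $V_s(-x)$. Hence
$$\frac{\nu_+-\nu_-}u\sim\frac{s^{-l}}{2\pi i}\oint\frac{W\,dx}{\sqrt{V-E}}
+O(s^{-l-1}),$$
where the contour surrounds $x_0$. The right side is a formal power series in
$1/s$ and $E-E_0$. It has infinitely many distinct roots $E=\hat E_n^+$, so it
is zero by the Weierstrass preparation theorem. Thus the integral vanishes
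identically.

Taking $E=E_0$ we get $W(x_0)=0$. This means that $W=cx^{1-l}V'$ with
$c\neq0$. Then $\alpha\neq0$, so $l>1$. Integration by parts turns the
integral into
$$2c(l-1)\oint x^{-l}\sqrt{V-E}\,dx.$$
Its derivative at $E=E_0$ is a non-zero residue, which is a contradiction.

\section{Trees with five faces}

Now let $k$ be odd. We say that $(\theta,E)$ has a {\em chain of length $r$}
if $(\theta,V-E)$ has a tree which is a path of $r$ edges through simple
zeros, and whose two end faces are labeled by $S_-$ and $S_+$. The
{\em period} of an edge is
$$\Omega(E)=\frac1{2\pi i}\oint\sqrt{V-E}\,dx,$$
taken around this edge. As the edge is level, $e^{i\theta}\Omega$ is real and
non-zero. A component of $Z$ {\em accumulates} at $(\theta_1,E_1)$ if it has
points with $u\to\infty$ and $(\theta,E)\to(\theta_1,E_1)$.

\stm{Proposition 7}{(i) Let $(\theta_1,E_1)$ have a chain of length $1$. A
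component which accumulates at this point accumulates at all nearby points
where $e^{i\theta}\Omega(E)$ is real.
\newline
(ii) Let $(\theta_1,E_1)$ have a chain of length $2$ whose periods satisfy
$(\Omega_1/\Omega_2)'(E_1)\neq0$. Then at most one component accumulates at
this point.}

{\em Proof.} (i) The two side faces are adjacent. So by Proposition 1, $Z$ is
given by $\nu\in\Z$, where $\nu=u(\Omega(E)+o(1))$. By $(*)$, it consists of
disjoint graphs $u=u_j(E)\sim j/\Omega(E)$ over a fixed disc. The component
contains infinitely many of these graphs, and (i) follows.

(ii) Besides the end faces, the tree has one face which borders both edges,
and two faces on the other side which border one edge each. These three are
pairwise adjacent. Normalize their labels to be $\infty,0,1$, with $0$ next
to $S_-$. The cross-ratios (\ref{X}) of the two edges are then $w_-$ and
$1-w_+$, or their reciprocals. So the condition $w_-=w_+$ becomes
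\begin{equation}\label{tri}
e^{\xi_1}+e^{\xi_2}=1,\qquad \xi_j=\pm2\pi iu\,(\Omega_j(E)+o(1)).
\end{equation}
By the assumption on the periods, $\xi_1/\xi_2$ can replace $E$ as a
coordinate. By $(*)$, $\xi_2$ can then replace $u$. Thus
$\xi=(\xi_1,\xi_2)$ is a system of coordinates, and its range contains the far
part of an open cone about a ray in $i\R^2$.

The curve (\ref{tri}) in $\C^2$ is the Riemann surface of
$(\log w,\log(1-w))$. It is smooth, connected and invariant under translations
by $2\pi i\Z^2$. Fix a point $\xi^0$ on it. Any point $\xi$ of the curve can
be joined on the curve to a translate of $\xi^0$ by a path of length
$O(1+|\Re\xi|)$. Neighboring translates are joined by paths of bounded length.
Hence all far points of the curve in a narrower cone can be joined to each
other within the range of our coordinates. This proves (ii).

\stm{Proposition 8}{There is a path in the space of pairs $(\theta,E)$ with
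the following properties. It begins at a point $(0,E_1)$ with real $E_1>E_0$.
All its points except the last have a chain of length $1$, which varies
continuously. The last point satisfies the conditions of Proposition
{\em 7(ii)}.}

{\em Proof for $k\geq3$.} Let $E=\delta e^{i\psi}$, $0\leq\psi\leq\pi/4$, with
$\delta$ small. Here $o(1)$ refers to $\delta\to0$. The polynomial $q=V-E$ has
a zero $x_+$ near $1$, and a cluster of $k$ zeros $E^{1/k}(\zeta+o(1))$ with
$\zeta^k=-1$. Let $x_-$ be the one with $\zeta=-1$.

After rescaling, the metric near the cluster tends to
$|1+\zeta^k|^{1/2}|d\zeta|$. The integral $\int_0^\zeta\sqrt{1+\zeta^k}\,d\zeta$
maps the sector between two consecutive zeros onto a Schwarz--Christoffel
domain with angles $3\pi/2$, $2\pi/k$, $3\pi/2$. This domain contains the
triangle spanned by its three vertices. So the zeros are the vertices of a
flat regular $k$-gon. For small $\delta$, any two zeros of the cluster are
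therefore joined by a straight arc, which we call a chord.

Let $\gamma$ be the shortest path from $x_-$ to $x_+$. It tends to $[0,1]$ as
$\delta\to0$, so only zeros of the cluster can lie in its interior. For
$\psi=0$ it is a real segment, and it is straight. As long as it stays
straight, we choose $\theta$ continuously so that $\gamma$ is level. Then
$\theta=o(1)$, and the angle at $x_-$ from $\gamma$ to the chord leading to
$\zeta=e^{-i\pi/k}$ equals
$$\Big(\frac12+\frac1k\Big)\psi-\frac\pi{2k}+o(1).$$
This expression vanishes near $\psi=\pi/(k+2)<\pi/4$. So there is a first
value $\psi^*<\pi/4$ at which $\gamma$ meets another zero. At this moment
$\gamma$ is still level. It has only one interior zero, because the shortest
path from $x_-$ to a second one would be a chord.

To label the end faces we use the half-lines $x_\pm\pm t$, $t>0$. On the right
one $\arg V'=o(1)$. On the left one put $w=-x$. Then
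$-V'=w^{k-1}(k+dw^{d-k})$, and the argument of this is at most $\pi/4+o(1)$ in
absolute value. By integration, $|\arg q|\leq\pi/4+o(1)$ on both half-lines.
So they are ascending paths from $S_\pm$. They arrive through the end faces
for $\psi=0$, and by continuity for all $\psi\leq\psi^*$.

At $\psi=\psi^*$ one edge is a chord, with period
$cE^{1/2+1/k}(1+o(1))$, $c\neq0$. The other period tends to a non-zero
constant. This holds uniformly in a disc of radius $\delta/2$ about
$\delta e^{i\psi^*}$, so the ratio of the periods has a non-zero derivative.
\medskip

{\em Proof for $k=1$.} Now $q_0=V-E_0$ has a double zero at $x_0$, and its
other zeros are simple and non-real. Turn the two real rays issuing from $x_0$
clockwise, keeping them straight, and measure the turn by
$\phi=-\arg(\sqrt{q_0}\,dx)$. Let $\phi_\pm>0$ be the first values at which
they meet a zero. Until then their directions at infinity turn by
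$\phi/(m+1)$. A turn by $\phi=2\pi$ exchanges the two real rays, and $m>1$,
so $\phi_\pm$ are finite.

For $E$ near $E_0$ the double zero splits into zeros $x_\pm$, joined by a
short straight arc $\gamma$. Its period $\epsilon\sim(E-E_0)/(2\omega)$ is a
local coordinate. We follow the path $\epsilon=\delta e^{-i\theta}$,
$\theta\geq0$, on which $\gamma$ is level.

Consider the straight rays from $x_\pm$ with $\phi\geq0$ and
$|\phi-\theta|\leq\pi$. As $\delta\to0$ they converge to the rays from $x_0$
with the same $\phi$. Those with $|\phi-\theta|<\pi/2$ leave through the end
faces. Let $\phi_\pm(\theta)$ be the least $\phi$ in the indicated range for
which the ray meets a zero, or $\theta+\pi$ if there is none. We need this
only for $\theta\leq\min(\phi_+,\phi_-)+2\pi/3$. Only the finitely many zeros
near the limiting ray $\phi=\phi_\pm$ can be met first. So $\phi_\pm(\theta)$
is continuous and equals $\min(\phi_\pm,\theta+\pi)+o(1)$.

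While $\theta-\pi/2<\phi_\pm(\theta)$, some ray with $|\phi-\theta|<\pi/2$ and
$\phi<\phi_\pm(\theta)$ exists. It tends to infinity in $S_\pm$ and labels the
end face. So we have a chain of length $1$ up to the first moment $\theta^*$
at which one of these two inequalities fails. Suppose that it fails at $x_-$;
the other case is the same. Then the level ray from $x_-$ with
$\phi=\theta^*-\pi/2$ meets a zero $x'$, and gives a second edge $\gamma_1$.

We claim that for small $\delta$ neither of the following happens.
\medskip

\noindent
1. The level ray which continues $\gamma_1$ beyond $x'$, along the region
already swept by the rays, meets another zero.
\medskip

\noindent
2. The inequality at $x_+$ also fails at $\theta^*$.
\medskip

Granting this, the end face at $x_+$ is still labeled by $S_+$. The ray in 1
tends to infinity along a boundary direction of $S_-$. Turning it slightly
clockwise about $x'$, we label the end face at $x'$ by $S_-$. So we have a
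chain of length $2$. By the Picard--Lefschetz formula \cite{AGV}, the period
of $\gamma_1$ has the form
\begin{equation}\label{log}
\Omega_1=\pm\frac\epsilon{2\pi i}\log\epsilon+g_1(\epsilon),
\end{equation}
where $g_1$ is holomorphic at $0$ and $g_1(0)\neq0$. Hence
$\epsilon/\Omega_1$ has a non-zero derivative, as required.

To prove the claim, suppose that 1 or 2 happens for a sequence $\delta\to0$.
It produces a third level edge, with period $\Omega_2$. There are finitely
many possibilities for the edges, so we may assume that the functions
$\Omega_1$ and $\Omega_2$ are the same along the sequence. In case 1 put
$g=\Omega_2$. In case 2, $\Omega_2$ also has the form (\ref{log}), and we put
$g=\Omega_1\pm\Omega_2$ so that the logarithms cancel. In both cases $g$ is
holomorphic at $0$, and both $g/\epsilon$ and $\Omega_1/\epsilon$ are real on
our sequence.

Suppose that $g/\epsilon$ is not constant. Then a subsequence lies on an
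analytic arc $\epsilon(t)$ with $\epsilon(0)=0$. On this arc
$\Im(\Omega_1/\epsilon)$ is the sum of $\mp(2\pi)^{-1}\log|\epsilon(t)|$ and a
function meromorphic in $t$. Such a sum tends to infinity as $t\to0$, a
contradiction.

So $g=c\epsilon$. This is impossible in case 1, where $g(0)\neq0$. In case 2
it gives a homology class $\kappa$ on the curve $y^2=V(x)-E$ whose period
vanishes identically. This class is a linear combination of the cycles about
the three edges, with coefficients $\pm1$ at the two outer edges.

The critical points of $V=x^d-x$ are non-degenerate and have distinct critical
values. The vanishing cycles span the homology, and their periods are not
identically zero. By the Picard--Lefschetz formula, $\kappa$ has zero
intersection with all of them, hence with every cycle. If $d>4$, this fails
for the cycle about an arc which joins $x'$ to a fifth zero and is otherwise
disjoint from the three edges. If $d=4$, it means that $\kappa$ is a non-zero
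multiple of a loop about infinity. The period of that loop is not zero, since
$\sqrt{x^4-x-E}=x^2-1/(2x)+\dots$. This proves the claim and the proposition.
\medskip

{\em Proof of Theorem 2.} Let $k$ be even. By Propositions 5 and 6, $Z$ is
irreducible unless (a) holds, and it never has more than two components. In
case (a), with center of symmetry $z_0$, the equations $y_+'(z_0)=0$ and
$y_+(z_0)=0$ split $Z$ into two disjoint analytic curves. They contain the
eigenvalues with even and odd indices, respectively.

Let $k$ be odd, and let $Z'$ be a component which contains infinitely many
$\lambda_n$. Take the path of Proposition 8. For any fixed $s_0>0$, the
function $s^{-d}\lambda_n(-s^{d-k})$ exceeds $E_1$ at $s_0$ when $n$ is large.
By (\ref{low}) it then equals $E_1$ at some $s>s_0$. So $Z'$ accumulates at
$(0,E_1)$.

The set of accumulation points is closed. By Proposition 7(i), $Z'$
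accumulates along the whole path, including its last point. By
Proposition 7(ii), there is at most one such $Z'$.

By Propositions 2 and 3, any other component contains only $\lambda_0$ and can
exist only in case (b). In that case it does exist. The positive function
$$y=\exp\Big(-\int\big(Q+(a+c_1)/2\big)\,dz\Big)$$
solves (\ref{EP}) with $\lambda=c_0-(a+c_1)^2/4$.
\medskip

{\em Proof of Theorem 1.} The first statement is a case of Theorem 2(a). By
scaling, the eigenvalues of the second operator are
$g^{1/(m+1)}\lambda_n(g^{-2/(m+1)})$. So a loop in $\C\setminus\{0\}$ with
winding number zero in the $a$-plane gives a loop in the $g$-plane with the
same effect on the indices. Any loop can be made to avoid $0$ and to have
winding number zero without changing its effect on $\lambda_n$, because
$\lambda_n$ is holomorphic near the real axis, including $a=0$. Conversely,
continuation in $g$ preserves the parity of the eigenfunction.
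\medskip

{\em Remarks.} Theorem 2 applies to every larger family of potentials which
contains one of our lines, since the continuation can be carried out within
the line. The theorem fails for $d=2$, where every $\lambda_n$ is a polynomial
in $a$. We have not treated non-real $P$ and $Q$, or boundary conditions in
other pairs of Stokes sectors.

\begin{thebibliography}{99}
\bibitem{A} P. Alexandersson, On eigenvalues of the Schr\"odinger operator
with an even complex-valued polynomial potential, Comput. Methods Funct.
Theory 12 (2012) 465--481.
\bibitem{AG} P. Alexandersson and A. Gabrielov, On eigenvalues of the
Schr\"odinger operator with a complex-valued polynomial potential, Comput.
Methods Funct. Theory 12 (2012) 119--144.
\bibitem{AGV} V. Arnold, S. Gusein-Zade and A. Varchenko, Singularities of
differentiable maps, Vol. II, Birkh\"auser, 1988.
\bibitem{B} C. Bender, Generalized anharmonic oscillator, J. Math. Phys. 11
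(1970) 796--817.
\bibitem{BW} C. Bender and T. T. Wu, Anharmonic oscillator, Phys. Rev. 184
(1969) 1231--1260.
\bibitem{DDP} E. Delabaere, H. Dillinger and F. Pham, Exact semiclassical
expansions for one-dimensional quantum oscillators, J. Math. Phys. 38 (1997)
6126--6184.
\bibitem{DP} E. Delabaere and F. Pham, Unfolding the quartic oscillator, Ann.
Physics 261 (1997) 180--218.
\bibitem{EG} A. Eremenko and A. Gabrielov, Analytic continuation of
eigenvalues of a quartic oscillator, Comm. Math. Phys. 287 (2009) 431--457.
\bibitem{EG2} A. Eremenko and A. Gabrielov, Irreducibility of some spectral
determinants, arXiv:0904.1714.
\bibitem{EM} A. Eremenko and S. Merenkov, Nevanlinna functions with real
zeros, Illinois J. Math. 49 (2005) 1093--1110.
\bibitem{GMN} D. Gaiotto, G. Moore and A. Neitzke, Wall-crossing, Hitchin
systems, and the WKB approximation, Adv. Math. 234 (2013) 239--403.
\bibitem{Ma} D. Masoero, Poles of int\'egrale tritronqu\'ee and anharmonic
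oscillators. A WKB approach, J. Phys. A 43 (2010) 095201.
\bibitem{O} F. Olver, Asymptotics and special functions, Academic Press, 1974.
\bibitem{Sib} Y. Sibuya, Global theory of a second order linear ordinary
differential equation with a polynomial coefficient, North-Holland, 1975.
\bibitem{S1} B. Simon, Coupling constant analyticity for the anharmonic
oscillator, Ann. Physics 58 (1970) 76--136.
\bibitem{S2} B. Simon, Semiclassical analysis of low lying eigenvalues, I,
Ann. Inst. H. Poincar\'e A 38 (1983) 295--308.
\bibitem{St} K. Strebel, Quadratic differentials, Springer, 1984.
\bibitem{ZJ} J. Zinn-Justin, Multi-instanton contributions in quantum
mechanics, I, II, Nuclear Phys. B 192 (1981) 125--140; 218 (1983) 333--348.
\end{thebibliography}

\end{document}
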